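# The thin fundamental groupoid of a manifold: a van Kampen theorem and the homotopy type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth paths in a manifold, modulo thin homotopy, form a strict groupoid which satisfies the van Kampen theorem. We prove that this groupoid determines the whole homotopy type of the manifold: the space of thin paths from a base point is weakly contractible, and the group of thin loops is weakly equivalent to the loop space. This holds for the natural smooth structure and, using tree-like equivalence, for the quotient topology.

We also compute all the homotopy groups of the group of thin $n$-loops, for every $n\ge2$. Finally, for arbitrary spaces, we construct a strict $n$-fold groupoid which satisfies the van Kampen theorem and represents the $n$-type.

*Key words:* thin homotopy, group of loops, multiple groupoid, van Kampen theorem. *MSC:* 55P35, 55P15, 18N10, 53C29.

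## Introduction

The fundamental groupoid is useful in local-to-global problems because its algebra is strict and because it can be computed from a cover. Let us say that a functor $F$ *satisfies the van Kampen theorem* if, for every open cover $\mathcal U$ of a space $X$, the diagram
$$\bigsqcup_{(U,V)\in\mathcal U^2}F(U\cap V)\ \rightrightarrows\ \bigsqcup_{U\in\mathcal U}F(U)\ \longrightarrow\ F(X)\tag{1}$$
is a coequaliser. The fundamental groupoid does so, but it sees only the 1-type of $X$.

Higher homotopy groupoids were introduced in order to see more. The theorems of Brown–Higgins [BH] and Brown–Loday [BLo] apply to filtered spaces and cubes of spaces, under connectivity assumptions. Lurie's theorem [Lu, A.3] needs no such assumptions, but uses a homotopy colimit in place of (1).

Brown, Kamps and Porter [BKP] obtained a strict theorem in dimension 2 for Hausdorff spaces with no extra structure. The edges of their double groupoid are paths modulo *thin* homotopy, that is, homotopy which factors through a tree. They asked whether their functor captures the 2-type and whether it has smooth analogues, and they noted the lack of such absolute functors in higher dimensions.

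Our main result is that for a manifold $M$ the thin edges alone, when allowed to vary in families, capture the entire homotopy type. Write $EM$ for the set of thin classes of paths starting at a base point, and $T_1M$ for the group of thin loops.

**Theorem 4.1 [smooth structure]** *For every connected manifold $M$, the space $EM$ is weakly contractible and the quotient map $\Omega M\to T_1M$ is a weak equivalence. The manifold $M$ is a classifying space for the group $T_1M$.*

**Theorem 4.2 [quotient topology]** *The first two assertions also hold for $C^r$ paths, $1\le r\le\infty$, and for Lipschitz paths, taken modulo tree-like equivalence with the quotient topology. In the Lipschitz case the loops form a topological group with classifying space $M$.*

The group $T_1M$ is the 'group of loops' of gauge theory. Its smooth homomorphisms to a Lie group $G$ classify pointed $G$-bundles with connection [Ba, CP1, SW]. Thus Theorem 4.1 says that the bundle $EM\to M$, which carries the universal connection, is also universal in the sense of homotopy theory.

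Milnor [Mi] constructed a group model for the loops on a simplicial complex. Ghazel and Kallel [GK] proved that the piecewise linear thin loops on a finite complex form such a model. The smooth statement has long been expected; see Gajer's work on geometric loop groups [Ga]. To our knowledge it has not been proved. The obvious contraction, which shrinks a path along itself, is not defined on thin classes, and the removal of retracings is not continuous.

The groups $T_nM$ of thin $n$-loops were introduced in [CP2]. The group $T_2M$ is used in [MP], the paper suggested in [BKP] as a guide to smooth analogues. These groups behave quite differently.

**Theorem 4.4 [thin $n$-loops]** *Let $n\ge2$, and let $\widetilde M$ be the universal cover of $M$. Then*
$$\pi_jT_nM\cong\begin{cases}\pi_nM,&j=0,\\ \operatorname{im}\big(\pi_{n+1}\widetilde M\to H_{n+1}\widetilde M\big),&j=1,\\ H_{n+j}\widetilde M,&j\ge2.\end{cases}$$

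This is an analogue of Almgren's theorem on groups of integral cycles [Al]. As a complement, Theorem 5.1 gives absolute homotopy $n$-fold groupoids for all topological spaces. They are less geometric, but they are purely algebraic, satisfy the van Kampen theorem and represent the $n$-type.

The proofs of the main theorems rest on two points.

The first is that a smooth path misses the codimension 2 skeleton of a generic triangulation. The complement $W$ of this skeleton has the homotopy type of a graph, and in a graph all homotopies are thin. So Theorem 4.1 is easy for $W$, and we show that $T_1M$ is the homotopy colimit of the $T_1W$. Avoiding a skeleton in this way is familiar from the deformation theorem of Federer and Fleming.

The second is that two representatives of one class may lie in different sets $W$. We compare them without cancelling anything. A self-map of $M$ which fixes one representative preserves the class of the other, and such a map can push the other into $W$. This works in families.

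For the quotient topology, families of classes need not lift even locally. There we use closed covers and an induction on dimension. That argument is deferred to §6.

## 1. Thin paths and thin loops: definitions and conventions

Manifolds are smooth, Hausdorff and second countable. Except in Proposition 1.1, they are connected and have a base point $x_0$. We put $I=[0,1]$ and write composition of paths additively.

A *path* is a smooth map $I\to M$ which is constant near each end. An *$n$-loop* is a smooth map $I^n\to M$ equal to $x_0$ near the boundary. The set of $n$-loops is $\Omega^nM$.

A smooth homotopy of paths rel end points is *thin* if its derivative has rank at most 1 everywhere. A smooth homotopy of $n$-loops is *thin* if its derivative has rank at most $n$. The thin classes $\langle\gamma\rangle$ of paths form a groupoid $\boldsymbol\rho M$, and $EM$ is its set of arrows with source $x_0$. The thin classes of $n$-loops form a group $T_nM$, which is abelian for $n\ge2$ [CP1, CP2].

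These sets have their usual smooth structures, or diffeologies. A *plot* of paths or loops is a smooth family parametrised by an open subset of some $\mathbb R^k$. A plot of thin classes is a family which lifts locally to such a plot. Two plots are equal if they agree at each parameter; the thin homotopies involved need not depend smoothly on the parameter.

We identify a diffeological space with its presheaf of plots on the category of open subsets of Euclidean spaces. For any simplicial presheaf $X$ on this category, let $SX$ be the diagonal of $k\mapsto X(\mathbb A^k)$, where $\mathbb A^k$ is the affine span of the $k$-simplex. Homotopy groups and weak equivalences of diffeological spaces are those of $SX$. We use two standard facts.

**(S1)** *The functor $S$ takes smooth homotopies to simplicial homotopies. The simplicial sets $SM$ and $S\Omega^nM$ have the homotopy types of $M$ and of its $n$-fold loop space.*

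**(S2)** *If a map of simplicial presheaves is a weak equivalence on the stalk at every point of every $\mathbb R^k$, then $S$ takes it to a weak equivalence.*

For (S2), the stalkwise equivalences are generated by hypercovers [DHI], the functor $S$ preserves homotopy colimits, and the homotopy colimit of an open hypercover of $U$ is $U$ [DI]. See also [BBP].

The next result is essentially known; compare [BKP, §4] and [SW].

**Proposition 1.1** *The functor $\boldsymbol\rho$, from manifolds to diffeological groupoids, satisfies the van Kampen theorem.*

**Proof** Any smooth map $I\to M$ has a thin class, obtained by precomposing with a fixed smooth step function. If $h$ is a smooth map of rank at most 1 on a convex set, linear homotopies show that $\langle h\alpha\rangle$ depends only on the end points of $\alpha$. Hence the class of a path is the sum of the classes of the parts of any subdivision. Also the boundary of a square of rank at most 1 commutes in $\boldsymbol\rho M$.

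Suppose given smooth morphisms $f^U:\boldsymbol\rho U\to\mathsf D$ which agree on intersections. Subdivide a path into parts lying in sets of the cover, apply the $f^U$, and add. Common refinement shows that the result is independent of the choices. A thin homotopy subdivides into squares lying in sets of the cover, and each gives a commutative square in $\mathsf D$. So we obtain a morphism on $\boldsymbol\rho M$, clearly unique. It is smooth because one subdivision serves for all nearby members of a plot. $\blacksquare$

We now describe the topological version. For $1\le r\le\infty$, let $P^rM$ be the space of $C^r$ maps $I\to M$ which start at $x_0$ and are constant near the ends, with the $C^r$ topology. For $r=\mathrm{Lip}$, take all Lipschitz paths from $x_0$. Here a sequence is said to converge if it converges uniformly with bounded Lipschitz constants, and a set is closed if it contains the limits of such sequences.

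A loop is *tree-like* if it is the composite of a loop in a compact $\mathbb R$-tree and a continuous map from the tree to $M$. We write $\gamma\sim\gamma'$ if the two paths have the same ends and $\gamma-\gamma'$ is tree-like. We use the theorem of Hambly and Lyons [HL]; see [BGLY] for the formulation by trees.

**(H)** *Two rectifiable paths in $\mathbb R^d$ with the same initial point satisfy $\gamma\sim\gamma'$ if and only if all their iterated integrals agree.*

It follows that $\sim$ is an equivalence relation compatible with composition. For $C^1$ paths it coincides with thin homotopy of class $C^1$ [Tl, BL]. Let $E^rM=P^rM/{\sim}$ have the quotient topology, and let $T^rM$ be the subspace of loops. Iterated integrals are continuous under uniform convergence with bounded length, so these spaces are Hausdorff.

## 2. Large and slim open sets

In this section and the next we fix $n\ge1$, and $M$ is a connected open subset of $\mathbb R^d$ with $d>n$.

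**Definition 2.1** A compact set $K\subset M$ is *small* if its $(n+1)$-dimensional Hausdorff measure is zero.

An open set $W\subset M$ containing $x_0$ is *large* if $M\setminus W$ lies in a countable union of affine subspaces of codimension $n+1$.

A large set $W$ is *slim* if it has as a strong deformation retract a locally finite rectilinear simplicial complex of dimension at most $n$, with $x_0$ as a vertex. $\blacksquare$

The image of a Lipschitz map on $I^k$, $k\le n$, is small. So is the image of a thin homotopy of $n$-loops, or of paths, by the area formula. Finite intersections of large sets are large.

**Lemma 2.2** *Let $W$ be large, let $K\subset M$ be small, and let $K_0\subset W$ be compact. There are smooth maps $\varphi:M\to M$, uniformly as close to the identity as we wish, which are the identity near $K_0$ and satisfy $\varphi(K)\subset W$.*

**Proof** Choose a smooth $\chi:M\to[0,1]$ with compact support which vanishes near $K_0$ and is positive on the compact set $K\setminus W$. For short vectors $a$, the formula $\varphi(x)=x+\chi(x)a$ defines a map $M\to M$. The points of $K$ at which $\chi=0$ lie in $W$ and are not moved.

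Write one of the affine subspaces as $\{y:py=b\}$, where $p:\mathbb R^d\to\mathbb R^{n+1}$ is a linear surjection. If $\chi(x)>0$, then $\varphi(x)$ lies in this subspace exactly when
$$pa=\frac{b-px}{\chi(x)}.$$
The right side is locally Lipschitz in $x$. Since $K$ is small, its values for $x\in K$ form a null set in $\mathbb R^{n+1}$. There are only countably many subspaces, so almost every short $a$ will do. $\blacksquare$

This $\varphi$ is linearly homotopic to the identity rel $K_0$. Applying it to smooth maps $(I^k,\partial I^k)\to(M,W)$ with $k\le n$ gives:

**Corollary 2.3** *If $W$ is large, the pair $(M,W)$ is $n$-connected.* $\blacksquare$

**Lemma 2.4** *If $V$ is large and $K\subset V$ is small, there is a slim $W$ with $K\subset W\subset V$.*

**Proof** We may assume $x_0\in K$. For each rational affine subspace $P$ of codimension $n+1$, almost every translate of $P$ misses $K$. Choose $a$ so that $a+P$ misses $K$ for all such $P$.

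Take a locally finite triangulation of $V$ with vertices in $a+\mathbb Q^d$, for example by subdividing a Whitney decomposition into translated dyadic cubes. Let $W$ be the complement in $V$ of the $(d-n-1)$-skeleton. Then $W$ is large and contains $K$.

Form a derived subdivision, choosing $x_0$ as the new vertex of the open simplex which contains it. The new vertices of the simplices of dimension at least $d-n$ span a subcomplex $L$ of dimension at most $n$. The remaining vertices span the skeleton which was removed. Every simplex of the subdivision is the join of its parts in these two subcomplexes, so $W$ retracts linearly onto $L$. $\blacksquare$

**Lemma 2.5** *If $W$ is slim, there is a smooth map $\theta:W\to W$ of rank at most $n$ which is smoothly homotopic to the identity rel $x_0$.*

**Proof** Let $q:W\to L$ be the retraction. Take a smooth partition of unity $(\beta_v)$ subordinate to the inverse images of the open stars of the vertices of $L$, and put $\theta(x)=\sum_v\beta_v(x)v$.

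Near $x$, this map takes its values in the smallest simplex containing $q(x)$. So it has rank at most $n$, fixes $x_0$, and is linearly homotopic to $q$. The resulting homotopy to the identity can be smoothed rel $x_0$. $\blacksquare$

## 3. A local-to-global principle

Let $\mathcal W$ be the set of slim open subsets of $M$, ordered by inclusion. Call a poset *codirected* if it is non-empty and any two elements have a lower bound. Such a poset has contractible nerve. By Lemma 2.4, $\mathcal W$ is codirected.

Let $F$ be one of the functors $\Omega^n$, $T_n$ or, when $n=1$, the functor $E$.

**Lemma 3.1** (i) *If $W$ is large, $FW\to FM$ is injective.*

(ii) *Take finitely many germs of plots of $FM$ at a point $u\in\mathbb R^k$. The set of $W\in\mathcal W$ such that all of them come from plots of $FW$ is codirected.*

**Proof** (i) Let $h$ be a thin homotopy in $M$ between maps $f,g$ with values in $W$. Apply Lemma 2.2 with $K=\operatorname{im}h$ and $K_0=\operatorname{im}f\cup\operatorname{im}g$. Then $\varphi h$ is a thin homotopy from $f$ to $g$ in $W$.

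(ii) Lift the germs to smooth families. The images of their members at $u$ form a small set, which lies in some slim $W$. Nearby members also lie in $W$, so our poset is non-empty.

Suppose that one germ has a lift $(f_v)$ in $W_1$ and a lift $(g_v)$ in $W_2$. Apply Lemma 2.2 to $W_2$, with $K=\operatorname{im}f_u$ and $K_0=\operatorname{im}g_u$. Take $\varphi$ so close to the identity that also $\varphi(K)\subset W_1$.

For $v$ near $u$, the map $\varphi f_v$ lies in $W_1\cap W_2$. It represents the same element as $\varphi g_v$, which equals $g_v$. So the germ has a lift in $W_1\cap W_2$.

Do this for each of the germs. Lemma 2.4 now gives a slim subset of $W_1\cap W_2$ which contains all the new lifts near $u$. $\blacksquare$

**Lemma 3.2** *If $W$ is slim, the map from $T_nW$ to the discrete group $\pi_nW$ is a weak equivalence. If $n=1$, then $EW$ is weakly contractible.*

**Proof** The map $\theta$ of Lemma 2.5 takes every smooth homotopy to a thin one. So $[f]\mapsto\langle\theta f\rangle$ is a well defined map $\pi_nW\to T_nW$. The two composites are induced by $\theta$, and so are smoothly homotopic to the identity.

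When $n=1$, the same formula shows that $E\theta$ factors smoothly through the universal cover of $W$. This cover is contractible, since $W$ has the homotopy type of a graph. $\blacksquare$

Write $\widetilde W$ for the inverse image of $W$ in $\widetilde M$.

**Proposition 3.3** *The maps*
$$\operatorname*{hocolim}_{W\in\mathcal W}SFW\to SFM,\qquad \operatorname*{hocolim}_{W\in\mathcal W}S\widetilde W\to S\widetilde M$$
*are weak equivalences.*

**Proof** Consider the augmented simplicial presheaf
$$[p]\longmapsto\bigsqcup_{W_0\subset\dots\subset W_p}FW_0\ \longrightarrow\ FM.$$
On a stalk, the fibre over a germ is the nerve of the poset of those $W$ from which the germ comes; this uses Lemma 3.1(i). The nerve is contractible by Lemma 3.1(ii). Now apply (S2).

The second map is treated in the same way, since the slim sets containing a given point form a codirected poset. $\blacksquare$

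We also need an abelian version. For a diagram $A$ of abelian groups on $\mathcal W$, let $L_jA$ be the $j$th derived colimit. It is the $j$th homology group of the complex $[p]\mapsto\bigoplus_{W_0\subset\dots\subset W_p}A_{W_0}$.

**Proposition 3.4** *For $n\ge2$ we have $\pi_jT_nM\cong L_j(W\mapsto\pi_nW)$.*

**Proof** Let $A$ be a stalk of $T_nM$, and let $A_W\subset A$ be the corresponding stalk of $T_nW$. We claim that the derived colimit of the $A_W$ is $A$, in degree 0.

Let $\Phi$ send an abelian group to the free abelian group on its underlying set. The groups $\Phi^{p+1}A$, $p\ge0$, form the standard natural resolution of $A$.

A basis element of $\Phi^{p+1}A$ involves finitely many elements of $A$. It belongs to $\Phi^{p+1}A_W$ exactly when these all lie in $A_W$. Thus the diagram $W\mapsto\Phi^{p+1}A_W$ is a direct sum of diagrams, each equal to $\mathbb Z$ on an upward closed subposet and to zero elsewhere.

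The derived colimit of such a summand is the homology of the subposet, which is codirected by Lemma 3.1. So the derived colimit of the $\Phi^{p+1}A_W$ is $\Phi^{p+1}A$, in degree 0. The claim follows by comparing resolutions.

We have shown that the simplicial abelian presheaf $[p]\mapsto\bigoplus T_nW_0$ is stalkwise equivalent to $T_nM$. Apply (S2), and then replace each $ST_nW_0$ by $\pi_nW_0$ using Lemma 3.2. $\blacksquare$

## 4. The homotopy types of the thin groups

Every manifold is a smooth strong deformation retract of an open subset of some $\mathbb R^d$, with $d$ as large as we wish. Our functors preserve smooth based homotopies. So in Theorems 4.1 and 4.4 we may assume that $M$ is such an open set.

**Theorem 4.1** *The space $EM$ is weakly contractible, and $\Omega M\to T_1M$ is a weak equivalence. Moreover $SM$ is a classifying space for the simplicial group $ST_1M$.*

**Proof** Take $n=1$. By Proposition 3.3 and Lemma 3.2, $SEM$ is a homotopy colimit of contractible spaces over a contractible poset. Hence it is contractible.

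A slim set $W$ is aspherical, so the composite $\Omega W\to T_1W\to\pi_1W$ is a weak equivalence. The second map is one by Lemma 3.2, and hence so is the first. Proposition 3.3 transfers this from the sets $W$ to $M$.

The group $ST_1M$ acts freely on $SEM$, and the orbits are the fibres of the end point map to $SM$. This map is onto. Indeed, to lift $\sigma:\mathbb A^k\to M$, take a fixed path to the image of a vertex and continue along the images of the segments from that vertex. So $SEM\to SM$ is a principal bundle with contractible total space. $\blacksquare$

Together with Proposition 1.1, this shows that $\boldsymbol\rho$ both satisfies the van Kampen theorem and determines the homotopy type.

The same proof applies to smooth paths modulo $\sim$. This relation is preserved by smooth maps, is implied by thin homotopy, and implies homotopy. Lemma 3.1(i) is immediate for it.

**Theorem 4.2** *Let $1\le r\le\infty$ or $r=\mathrm{Lip}$. Then $E^rM$ is weakly contractible, and the quotient map from the space of loops in $P^rM$ to $T^rM$ is a weak homotopy equivalence. For $r=\mathrm{Lip}$, the space $T^rM$ is a topological group and $E^rM\to M$ is a universal principal bundle for it.*

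The essential step is the following result, whose proof is given in §6.

**Theorem 4.3** *Let $M$ be a connected open subset of $\mathbb R^d$, $d\ge2$. Let $Y$ be a compact metric space and $A$ a closed subset such that $Y\setminus A$ has finite dimension. Then every continuous map $A\to E^rM$ extends over $Y$.*

**Proof of Theorem 4.2** Theorem 4.3, applied to discs and their boundaries, shows that $E^rM$ is weakly contractible for open $M\subset\mathbb R^d$. In general $E^rM$ is a retract of $E^r$ of a tubular neighbourhood, so it too is weakly contractible.

Over a coordinate ball $U$, choose a smooth family of paths $\sigma_x$ from $x_0$ to $x$. The map $(x,g)\mapsto g+\sigma_x$ trivialises $E^rM\to M$ over $U$. It is continuous because the product of a quotient map with the locally compact space $U$ is a quotient map. Its inverse is induced by the continuous map $\gamma\mapsto(\gamma(1),\gamma-\sigma_{\gamma(1)})$.

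So we have a fibre bundle, whose connecting map $\pi_{k+1}M\to\pi_kT^rM$ is a bijection. Represent an element of $\pi_{k+1}M$ by a smooth family of loops. The initial segments of these loops provide a lift to $E^rM$. Hence the connecting map is the one induced by the quotient map on loops.

For $r=\mathrm{Lip}$, the Arzelà–Ascoli theorem shows that $E^rM$ and $T^rM$ are direct limits of increasing sequences of compact Hausdorff spaces. Finite products commute with such limits. So the group operations and the action are continuous. $\blacksquare$

**Theorem 4.4** *Let $n\ge2$, and let $\Sigma\subset H_{n+1}\widetilde M$ be the image of the Hurewicz map. Then $\pi_0T_nM\cong\pi_nM$, $\pi_1T_nM\cong\Sigma$, and $\pi_jT_nM\cong H_{n+j}\widetilde M$ for $j\ge2$.*

**Proof** Let $W$ be slim. By Corollary 2.3, $\widetilde W$ is simply connected and $(\widetilde M,\widetilde W)$ is $n$-connected. Also $H_q\widetilde W=0$ for $q>n$. Put $N_W=H_{n+1}(\widetilde M,\widetilde W)$. The other relative homology groups are zero for $q\le n$, and equal to $H_q\widetilde M$ for $q\ge n+2$.

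Since $\mathcal W$ is contractible, a constant diagram has no higher derived colimits. By Proposition 3.3, the derived colimit of the relative chain complexes is acyclic. Thus the spectral sequence
$$E^2_{jq}=L_jH_q(\widetilde M,\widetilde W)$$
converges to zero. Its non-zero terms lie in the row $q=n+1$ and the column $j=0$. It follows that
$$L_0N=L_1N=0,\qquad L_jN\cong H_{n+j}\widetilde M\quad(j\ge2).\tag{2}$$

The relative Hurewicz theorem identifies $N_W$ with $\pi_{n+1}(M,W)$. The map $H_{n+1}\widetilde M\to N_W$ is injective, so the image of $\pi_{n+1}M$ in $N_W$ is $\Sigma$. We obtain exact sequences, natural in $W$,
$$0\to\Sigma\to N_W\to Q_W\to0,\qquad 0\to Q_W\to\pi_nW\to\pi_nM\to0.$$

The first, with (2), gives $L_0Q=0$, $L_1Q\cong\Sigma$ and $L_jQ\cong H_{n+j}\widetilde M$ for $j\ge2$. The second shows that the diagram $\pi_nW$ has colimit $\pi_nM$ and the same higher derived colimits as $Q$. Now apply Proposition 3.4. $\blacksquare$

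For $n=2$, the Hurewicz theorem puts this in the uniform shape $\pi_jT_2M\cong H_{j+2}\widetilde M$ for all $j\ge0$. For example, $T_2S^3$ is a $K(\mathbb Z,1)$, whereas $T_1S^3$ has all the homotopy groups of $\Omega S^3$.

## 5. Multiple groupoids of an arbitrary space

A simplicial groupoid will always have a constant set of objects. The classifying space of a multiple groupoid is the realisation of its multiple nerve.

**Theorem 5.1** *There is a functor $\Gamma$ from topological spaces to simplicial groupoids, and for each $n\ge2$ a functor $\boldsymbol\rho^{(n)}$ to strict $n$-fold groupoids, all of which satisfy the van Kampen theorem. The classifying space of $\Gamma X$ is naturally weakly equivalent to $X$, and that of $\boldsymbol\rho^{(n)}X$ to the $n$-type of $X$.*

The idea is to invert subdivision. It is a nonabelian form of the construction of the cosheaf of singular chains in [Bre].

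**Proof** We use the loop groupoid functor $G$ and its right adjoint, the classifying complex $\overline W$ [DK; GJ, V.7]. The groupoid $(GK)_k$ is free on a graph of $(k+1)$-simplices of $K$. The functor $\overline W$ takes values in Kan complexes and preserves filtered colimits. The unit $K\to\overline WGK$ is a weak equivalence.

Let $RX$ be the simplicial set obtained from the singular simplices of $X$ and their face operators by freely adjoining degeneracies. Its realisation is weakly equivalent to $X$. Let $B^k\subset R|\Delta^k|$ be the barycentric subdivision of the simplex.

Since $\overline WGB^k$ is a contractible Kan complex, we can choose inductively a $k$-simplex $t_k$ in it whose faces are the images of $t_{k-1}$ under the face inclusions. The rule $\sigma\mapsto\sigma_*t_k$ defines a natural map $RX\to\overline WGRX$. The same induction, in the contractible Kan complexes $\overline WGR|\Delta^k|$, gives a homotopy from this map to the unit. So its adjoint $\tau:GRX\to GRX$ is a weak equivalence. Put
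$$\Gamma X=\operatorname{colim}\big(GRX\xrightarrow{\ \tau\ }GRX\xrightarrow{\ \tau\ }\cdots\big).$$
Then $RX\to\overline W\Gamma X$ is a weak equivalence.

For an open cover $\mathcal U$, the coequaliser of the parallel pair in (1) for $R$ is the subcomplex $R^{\mathcal U}X$ generated by simplices lying in some set of the cover. Since colimits commute, the coequaliser for $\Gamma$ is the colimit of $GR^{\mathcal U}X$ along $\tau$.

The map $GR^{\mathcal U}X\to GRX$ is injective. Each arrow of $GRX$ involves finitely many singular simplices, and $\tau$ replaces these by their barycentric parts. By the Lebesgue covering lemma, some power of $\tau$ carries the arrow into $GR^{\mathcal U}X$. So the two colimits are isomorphic, which is the van Kampen theorem for $\Gamma$.

Now put $m=n-1$. For a simplicial object $K$, let $DK$ be the $m$-simplicial object defined by ordinal sum, so that
$$(DK)_{p_1,\dots,p_m}=K_{p_1+\dots+p_m+m-1}.$$
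For a simplicial set $K$, let $QK$ be the image of $DK$ under the left adjoint of the nerve functor $N$ of $m$-fold groupoids.

We use the following result of Blanc and Paoli [BP]; the case of simplicial groups goes back to [BCD]. If $K$ is Kan, then $QK$ is obtained by taking fundamental groupoids in each direction in turn. Moreover, in
$$K\longleftarrow\operatorname{diag}DK\longrightarrow\operatorname{diag}NQK,$$
the first map is a weak equivalence and the second is an $m$th Postnikov section. In particular $Q$ preserves finite products of Kan complexes.

Let $\Lambda$ be the left adjoint of the nerve functor from $n$-fold groupoids to $m$-simplicial objects in groupoids. Put $\boldsymbol\rho^{(n)}X=\Lambda D\Gamma X$. Both $D$ and $\Lambda$ preserve colimits, so this functor satisfies the van Kampen theorem.

The hom complexes of a simplicial groupoid $H$ are Kan. Applying $Q$ to each of them gives an $n$-fold groupoid, since $Q$ preserves their products. This has the universal property of $\Lambda DH$. Its hom spaces are the $m$-types of those of $H$, so its classifying space is the $n$-type of $\overline WH$. $\blacksquare$

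## 6. Proof of Theorem 4.3

We take $n=1$ in Definition 2.1, fix $r$, and write $E$ for $E^r$ throughout this section. The plan follows Borsuk's sum theorem for absolute retracts. We first treat slim sets, and then glue over a finite closed cover.

**Lemma 6.1** *If $e_j\to e$ in $EM$, some subsequence has representatives which converge to a representative of $e$.*

**Proof** We may assume $e_j\ne e$ for all $j$. The set $\{e_j\}$ is then not closed. So there are paths $f_i$ with classes in this set which converge to a path $f$ whose class is not in it.

As $EM$ is Hausdorff, no class occurs infinitely often among the $f_i$. Their classes therefore include a subsequence of $(e_j)$, and $f$ represents $e$. $\blacksquare$

For a compact $C\subset M$ and $L>0$, let $Z(C,L)\subset EM$ consist of the classes equivalent to some $L$-Lipschitz path in $C$. That path need not be of class $C^r$. By the Arzelà–Ascoli theorem and (H), the set $Z(C,L)$ is closed.

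**Lemma 6.2** (i) *$Z(C,L)\cap Z(C',L)=Z(C\cap C',L)$.*

(ii) *Let $W$ be large and $C\subset W$. A continuous map from a metric space to $EM$ with values in $Z(C,L)$ factors continuously through $EW$.*

**Proof** (i) Suppose $g\sim g'$, where $g$ lies in $C$, $g'$ lies in $C'$, and both are $L$-Lipschitz. Factor $g-g'$ through a tree. The lifts of $g$ and $g'$ both cover the arc joining their common end points.

The image of this arc is a path in $C\cap C'$ equivalent to $g$. It is no longer than $g$, since the lift of $g$ first reaches the points of the arc in their natural order. Parametrise it at constant speed.

(ii) The map $EW\to EM$ is injective, since a tree-like loop is tree-like in its own image. Take a convergent sequence in the domain. After passing to a subsequence, its values have representatives $f_j\to f$, where $f$ represents the value at the limit.

Apply Lemma 2.2 with $K=\operatorname{im}f$ and $K_0=C$. Each $f_j$ is equivalent to a path $g_j$ in $C$, so
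$$\varphi f_j\sim\varphi g_j=g_j\sim f_j,$$
and likewise $\varphi f\sim f$. For large $j$ the paths $\varphi f_j$ lie in $W$, and they converge to $\varphi f$. Constant sequences show that the map takes values in $EW$, and general sequences show that it is continuous there. $\blacksquare$

**Lemma 6.3** *If $W$ is slim, the conclusion of Theorem 4.3 holds for $EW$.*

**Proof** Let $p:\widehat W\to W$ be the universal cover. It is contractible, so there is a smooth map $H:\widehat W\times\widehat W\times I\to\widehat W$ with
$$H(x,y,0)=x,\qquad H(x,y,1)=y,\qquad H(x,x,t)=x.$$
To obtain it, use straight segments near the diagonal, extend continuously, and smooth.

Let $e,e'\in EW$ be represented by $\gamma,\gamma'$, with lifts $\hat\gamma,\hat\gamma'$ starting at a fixed point. Put $x=\hat\gamma(1)$ and $\delta=-\hat\gamma+\hat\gamma'$. Let $\lambda(e,e',t)$ be the class of
$$\gamma+\big(s\mapsto pH(x,\delta(s),t)\big).$$
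Factorisations through trees lift to $\widehat W$ and are preserved by maps, so $\lambda$ is well defined. It is sequentially continuous by Lemma 6.1, and
$$\lambda(e,e',0)=e,\qquad\lambda(e,e',1)=e',\qquad\lambda(e,e,t)=e.$$

The rest is Dugundji's argument [Du]. For weights $t_i\ge0$ with sum 1, define means inductively by
$$\mu(e_0,\dots,e_m;t_0,\dots,t_m)=\lambda\Big(e_0,\ \mu\big(e_1,\dots,e_m;\tfrac{t_1}{1-t_0},\dots,\tfrac{t_m}{1-t_0}\big),\ 1-t_0\Big),$$
with value $e_0$ when $t_0=1$. These means are sequentially continuous, as one sees by passing to subsequences along which the normalised weights converge. Terms of weight zero may be omitted, and a mean of copies of $e$ is $e$.

Let $c:A\to EW$ be given, with $A$ non-empty and $\dim(Y\setminus A)\le k$. Cover $Y\setminus A$ by the balls $B(y,d(y,A)/4)$. Take a countable, locally finite open refinement $(O_i)$ in which each point lies in at most $k+1$ sets, and a subordinate partition of unity $(\beta_i)$. Choose $a_i\in A$ nearest to some point of $O_i$.

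For $y\notin A$, define $c(y)$ to be the mean of the $c(a_i)$ with weights $\beta_i(y)$. This is continuous on $Y\setminus A$. If $y\to a\in A$, the at most $k+1$ points $a_i$ involved tend to $a$, so $c(y)\to c(a)$. $\blacksquare$

We now prove Theorem 4.3 by induction on $k=\dim(Y\setminus A)$, for all $M$ at once. There is nothing to prove if $k=-1$ or $A$ is empty. Let $c:A\to EM$ be continuous.

*A closed cover of $A$.* First, $c(A)\subset Z(C,L)$ for some $C$ and $L$. Otherwise a sequence of values would eventually leave every such set. By compactness of $A$ and Lemma 6.1, a subsequence would have convergent representatives. These lie in a compact set and have bounded Lipschitz constants, a contradiction.

The $L$-Lipschitz paths from $x_0$ in $C$ form a compact space in the uniform topology. By Lemma 2.4, each of them lies in the interior of a compact subset of a slim set. Hence there are compact sets $C_i$ and slim sets $W_i\supset C_i$, for $1\le i\le m$, such that each of these paths lies in some $C_i$. The closed sets
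$$A_i=c^{-1}Z(C_i,L)$$
cover $A$. We discard any which are empty.

For a non-empty set $J$ of indices, a subscript $J$ will denote the intersection over $i\in J$. The set $W_J$ is large, and so connected by Corollary 2.3. By Lemma 6.2, $c$ restricts to a continuous map $A_J\to EW_J$.

*A closed cover of $Y$.* The open sets
$$U_i=\{y\notin A:\ d(y,A_i)<2d(y,A)\}$$
cover $Y\setminus A$. Every limit point of $U_i$ in $A$ belongs to $A_i$.

By the separation theorem of dimension theory [En], there is an open cover $(V_i)$ of $Y\setminus A$ with $\overline V_i\subset U_i$ and $\dim\partial V_i\le k-1$. Here closures and boundaries are taken in $Y\setminus A$. Put
$$Y_i=A_i\cup\Big(\overline V_i\setminus\bigcup_{j<i}V_j\Big).$$
These sets are closed, cover $Y$, and satisfy $Y_i\cap A=A_i$. If $j<i$, then $(Y_i\cap Y_j)\setminus A\subset\partial V_j$. Therefore
$$\dim(Y_J\setminus A)\le k-1\qquad\text{when }|J|\ge2.\tag{3}$$

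*The extension.* We define compatible maps $Y_J\to EW_J$ extending $c|A_J$, by descending induction on $|J|$. At the stage $J$, the maps already defined combine to give a continuous map
$$A_J\cup\bigcup_{J'\supsetneq J}Y_{J'}\longrightarrow EW_J.$$
If $|J|\ge2$, it extends over $Y_J$ by (3) and the inductive hypothesis for the open set $W_J$. If $|J|=1$, it extends by Lemma 6.3.

The resulting maps $Y_i\to EM$ agree on intersections, and together they give the required extension of $c$. $\blacksquare$

## 7. Future directions

The following questions are not settled here.

A) Is every smooth tree-like loop contractible by a thin homotopy of class $C^\infty$? Theorem 4.1 holds for either relation. Our proof of Theorem 4.2 uses the fact that $\sim$ is closed.

B) What happens for rough paths of finite $p$-variation with $p\ge2$? Their images need not be small, so they need not miss a codimension 2 skeleton.

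C) Does Theorem 4.4 hold for the quotient topology? Section 6 uses the arc in a tree, for which we have no higher dimensional replacement.

D) Can the multiple groupoids of §5 be made compatible with a tensor product? This would extend to $n$-types the enrichment proposed in [BKP].
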